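\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ric}{\mathrm{Ricci}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}

\title[Biharmonic conformal maps and the Bianchi identity]{Biharmonic conformal maps in dimension four and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baird and Ou that a conformal map from an Einstein $4$-manifold is biharmonic exactly when its conformal factor solves an equation of Yamabe-type. The proof starts from the bienergy and makes no use of the bitension field. It shows the theorem to be a consequence of the contracted Bianchi identity on the codomain. We also correct an existence statement for closed Einstein $4$-manifolds of negative Ricci curvature.
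\end{abstract}

\maketitle

\section{Introduction}

The bienergy of a smooth map $\phi:(M^m,g)\to(N^n,h)$, with tension field $\tau(\phi)=\Tr_g\nabla d\phi$, is the integral
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,dv_g\,.
$$
One calls $\phi$ \emph{biharmonic} when $E_2$ is stationary under every compactly supported variation of $\phi$, the integral being taken over a compact set containing the support. Maps with $\tau(\phi)=0$ have this property trivially, and the remaining biharmonic maps are said to be \emph{proper}. The Euler--Lagrange operator of $E_2$, known as the bitension field, was computed by Jiang \cite{Ji1}. It has order four and involves the curvature tensor of $N$.

Conformal geometry has supplied many proper examples. Baird and Kamissoko \cite{BK} produced them by conformal changes of the domain metric, and Balmu\c{s} \cite{Ba} studied such changes on the codomain. For a conformal map between manifolds of the same dimension $n\ge3$, with $\phi^*h=\lambda^2g$, Jiang's system was reduced to an equation of order three in $\lambda$ by Baird, Fardoun and Ouakkas \cite{BFO} and by Loubeau and Ou \cite{LO}. When $n=4$, this equation can be written
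\begin{equation}\label{third}
\lambda\grad\Delta\lambda-3(\Delta\lambda)\grad\lambda+2\lambda\,\Ric_g(\grad\lambda)=0\,,
\end{equation}
where $\Delta=\dv\grad$. Baird and Ou \cite{BO} discovered that if $\Ric_g=ag$, then biharmonicity is equivalent to the Yamabe-type equation
$$
\Delta\lambda-a\lambda=A\lambda^3\qquad(A\ \text{constant}),
$$
and they related $A$ to the scalar curvature of $N$. This led them to infinitely many proper biharmonic conformal maps defined on the round $4$-sphere. See \cite{Ou1,Ou2} for later accounts and applications.

The proof in \cite{BO} quotes \eqref{third} and integrates it, using a lemma on functions with proportional gradients and an ordinary differential equation. The integration can be shortened, since $\lambda^{-4}$ is an integrating factor. The substance of that proof therefore lies in the two results on which it rests: Jiang's formula for the bitension field, and the evaluation of that field on a conformal map.

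In this article, we prove the theorem of Baird and Ou without either of them. We keep $g$ fixed and regard the bienergy as a function of the pull-back metric $\gamma=\phi^*h$. One integration by parts gives its gradient at $\gamma=\lambda^2g$, which turns out to be
$$
A\gamma-G_\gamma\,,\qquad\text{where}\quad A=\frac{\Delta\lambda-a\lambda}{\lambda^3}
$$
and $G_\gamma$ is the Einstein tensor of $\gamma$. Variations of $\phi$ move $\gamma$ by diffeomorphisms, so $\phi$ is biharmonic precisely when this tensor is divergence-free. As in Schur's lemma, the Bianchi identity turns this into the condition that the function $A$ be constant. No third derivative of $\lambda$ has to be expanded, and the formula for the scalar curvature appears on the way as a trace.

Two of the ingredients are well established. The expression \eqref{BE} for the tension field in terms of $\phi^*h$ is the conservation law of Baird and Eells \cite{BE}; we include its proof. Treating the codomain metric as the unknown is the point of view of the harmonic metrics of Chen and Nagano \cite{CN}. Our argument is also a counterpart to the construction of the stress-bienergy tensor of Jiang \cite{Ji2}, which Loubeau, Montaldo and Oniciuc \cite{LMO} obtained by varying $g$ instead of $\gamma$. To our knowledge, the role of the Einstein tensor has not been noticed before.

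The proof is given in Section \ref{sec:two}. In Section \ref{sec:three} we deduce that a closed Einstein $4$-manifold with $a\le0$ admits no proper biharmonic conformal map, which for $a<0$ corrects a corollary of \cite{BO}.

\section{Biharmonic conformal maps}\label{sec:two}

Manifolds are connected and without boundary, and variations are smooth with compact support. Operators and norms without a subscript refer to $g$. The divergence of a symmetric $2$-tensor $S$ is the $1$-form $\dv S=\sum_i(\nabla_{e_i}S)(e_i,\cdot\,)$, where $\{e_i\}$ is an orthonormal frame.

Besides the divergence theorem, we need two textbook formulae. The first is the contracted Bianchi identity \cite[1.94]{Be}: for any metric $\gamma$, with scalar curvature $R_\gamma$,
\begin{equation}\label{bianchi}
\dv_\gamma G_\gamma=0\,,\qquad\text{where}\quad G_\gamma=\Ric_\gamma-\tfrac12R_\gamma\,\gamma\,.
\end{equation}
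The second is the Ricci tensor of $\gamma=e^{2f}g$ in dimension four \cite[1.159]{Be}:
\begin{equation}\label{ricci}
\Ric_\gamma=\Ric_g-2(\nabla df-df\otimes df)-(\Delta f+2|df|^2)\,g\,.
\end{equation}
The combination $\nabla df-df\otimes df$ also occurs in the first variation of the bienergy.

\begin{lemma}\label{lem}
Let $\phi:(M^4,g)\to(N^4,h)$ satisfy $\phi^*h=e^{2f}g$. Let $\phi_t$ be a variation of $\phi$, and set $k=\frac{d}{dt}\big|_{t=0}\,\phi_t^*h$. Then
$$
\ddt E_2(\phi_t)=\int_M\langle k,T\rangle_g\,dv_g\,,
$$
where
\begin{equation}\label{T}
T=2(\nabla df-df\otimes df)-(\Delta f)\,g\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_t=\phi_t^*h$. The product rule and the symmetry of $\nabla d\phi_t$ give
\begin{align*}
(\dv\gamma_t)(Y)&=h\big(\tau(\phi_t),d\phi_t(Y)\big)+\sum_ih\big(d\phi_t(e_i),\nabla d\phi_t(Y,e_i)\big)\\
&=h\big(\tau(\phi_t),d\phi_t(Y)\big)+\tfrac12Y(\Tr\gamma_t)\,.
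\end{align*}
For small $t$ the map $\phi_t$ is a local diffeomorphism, so we may write $\tau(\phi_t)=d\phi_t(W_t)$. Then $|\tau(\phi_t)|_h^2=\gamma_t(W_t,W_t)$, and the identity above reads
\begin{equation}\label{BE}
\gamma_t(W_t,\cdot\,)=\dv\gamma_t-\tfrac12\,d\Tr\gamma_t\,.
\end{equation}
At $t=0$ the right-hand side is $-d(e^{2f})$, so that $W:=W_0=-2\grad f$.

The right-hand side of \eqref{BE} is linear in $\gamma_t$. Differentiating at $t=0$ therefore yields $\gamma_0(\dot W,\cdot\,)+k(W,\cdot\,)=\dv k-\frac12\,d\Tr k$, and hence
\begin{align*}
\frac12\,\ddt\gamma_t(W_t,W_t)&=\gamma_0(\dot W,W)+\tfrac12k(W,W)\\
&=\big(\dv k-\tfrac12\,d\Tr k\big)(W)-\tfrac12k(W,W)\\
&=-2\langle\dv k,df\rangle+\langle d\Tr k,df\rangle-2\langle k,df\otimes df\rangle\,.
\end{align*}
Since $k$ has compact support, integration by parts replaces the first two terms by $2\langle k,\nabla df\rangle-(\Tr k)\Delta f$.
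\end{proof}

\begin{theorem}[Baird--Ou {\cite[Theorem 2.3]{BO}}]\label{main}
Let $(M^4,g)$ be Einstein, with $\Ric_g=ag$, and let $\phi:(M^4,g)\to(N^4,h)$ be a smooth map such that $\phi^*h=\lambda^2g$ with $\lambda>0$. Then $\phi$ is biharmonic if and only if there is a constant $A$ for which
\begin{equation}\label{4D}
\Delta\lambda-a\lambda=A\lambda^3\,.
\end{equation}
In that case, the scalar curvature $R_h$ of $N$ satisfies
\begin{equation}\label{scal}
6A+\frac{2a}{\lambda^2}+R_h\circ\phi=0\,.
\end{equation}
\end{theorem}

\begin{proof}
Set $\gamma=\phi^*h$ and $f=\ln\lambda$, and let $A$ be the smooth \emph{function} defined by \eqref{4D}, so that $\Delta f+|df|^2=\Delta\lambda/\lambda=a+A\lambda^2$. The sum of \eqref{ricci} and \eqref{T} is
\begin{equation}\label{sum}
\Ric_\gamma+T=-(a+2A\lambda^2)\,g\,.
\end{equation}
By \eqref{T} we have $\Tr T=-2(a+A\lambda^2)$, so the $g$-trace of \eqref{sum} gives
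$$
\lambda^2R_\gamma=-2a-6A\lambda^2\,.
$$
This is \eqref{scal}, because $\phi:(M,\gamma)\to(N,h)$ is a local isometry. Adding $-\frac12R_\gamma\gamma=(a+3A\lambda^2)g$ to \eqref{sum}, we find
\begin{equation}\label{key}
T=A\gamma-G_\gamma\,,
\end{equation}
and so $\dv_\gamma T=dA$ by \eqref{bianchi}.

Now let $\phi_t$ be a variation of $\phi$. As $d\phi$ is invertible, the variation field equals $d\phi(X)$ for a compactly supported vector field $X$. Conversely, each such $X$ arises from the variation $\phi\circ\psi_t$, where $\psi_t$ is the flow of $X$. The tensor $k$ of Lemma \ref{lem} depends only on the variation field, so $k=\frac{d}{dt}\big|_{t=0}\psi_t^*\gamma=\mathcal L_X\gamma$. On $2$-tensors $\langle\cdot,\cdot\rangle_\gamma=\lambda^{-4}\langle\cdot,\cdot\rangle_g$, while $dv_\gamma=\lambda^4dv_g$. The lemma and the divergence theorem for $\gamma$ thus give
$$
\ddt E_2(\phi_t)=\int_M\langle\mathcal L_X\gamma,T\rangle_\gamma\,dv_\gamma=-2\int_MdA(X)\,dv_\gamma\,.
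$$
This vanishes for every $X$ if and only if $A$ is constant.
\end{proof}

\begin{remark}
The proof shows why dimension four is special. In dimension $n\ge3$ one has $W=-(n-2)\grad f$, and the calculation of Lemma \ref{lem} gives
$$
T=(n-2)\Big(\nabla df-\frac{n-2}{2}\,df\otimes df-\frac12(\Delta f)\,g\Big).
$$
Modulo multiples of $g$, the difference $\Ric_g-\Ric_\gamma$ is $(n-2)(\nabla df-df\otimes df)$. The coefficients of $df\otimes df$ agree only for $n=4$. This is also the only dimension in which the $L^2$ product of $2$-tensors is conformally invariant.
\end{remark}

\begin{remark}
On an arbitrary $(M^4,g)$, put $a=R_g/4$ and $Z=\Ric_g-ag$, and define the function $A$ by \eqref{4D}. The only change in the proof is that the trace-free tensor $Z$ is added to the right-hand sides of \eqref{sum} and \eqref{key}. Hence $\phi$ is biharmonic if and only if $dA+\dv_\gamma Z=0$.
\end{remark}

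\begin{example}
We illustrate \eqref{key} with the map of $\R^4\setminus\{0\}$ onto the cylinder $\R\times S^3$ considered in \cite{BO}. Here $\lambda=1/|x|$ and $\gamma=ds^2+g_{S^3}$, where $s=\ln|x|=-f$. One has $\nabla df=ds^2-g_{S^3}$ and $(\Delta f)g=-2\gamma$, so $T=2\,ds^2$. This tensor is parallel on the cylinder, and the map is therefore biharmonic. Since $G_\gamma=-3\,ds^2-g_{S^3}$, we obtain $T+G_\gamma=-\gamma$, in agreement with $\Delta\lambda=-\lambda^3$.
\end{example}

\section{Biharmonic conformal maps on compact Einstein manifolds}\label{sec:three}

Suppose now that $M^4$ is closed. Integrating \eqref{4D} gives
\begin{equation}\label{int}
A\int_M\lambda^3\,dv_g=-a\int_M\lambda\,dv_g\,,
\end{equation}
so $A$ has the sign of $-a$. When $a\le0$, this determines all the solutions.

\begin{corollary}\label{cor}
Let $(M^4,g)$ be a closed Einstein manifold with $\Ric_g=ag$ and $a\le0$. Then every biharmonic conformal map $\phi:(M^4,g)\to(N^4,h)$ has constant conformal factor, and so is harmonic.
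\end{corollary}

\begin{proof}
If $a=0$, then $A=0$, so $\lambda$ is harmonic and hence constant. If $a<0$, then $A>0$. Evaluating $\Delta\lambda=\lambda(a+A\lambda^2)$ at a maximum and at a minimum of $\lambda$ gives
$$
\max\lambda^2\le-a/A\le\min\lambda^2\,,
$$
and again $\lambda$ is constant. In both cases $\tau(\phi)=-2\,d\phi(\grad\ln\lambda)=0$.
\end{proof}

The case $a=0$ is \cite[Corollary 4.2]{BO}. The case $a<0$ contradicts the existence statement of \cite[Corollary 4.1]{BO}, which is repeated in \cite{Ou1}. That statement was obtained by applying an existence theorem of Aubin to \eqref{4D} with $A=-1$. Aubin's theorem requires the operator $-\Delta+a$ to be coercive, which fails for $a<0$, and \eqref{int} shows that there is then no positive solution with $A=-1$. The examples of \cite{BO} on $S^4$, where $a=3$, are not affected.

\end{document}
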